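\documentclass[twocolumn,american]{revtex4-2}
\usepackage[T1]{fontenc}
\usepackage{babel,booktabs,amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\NL}{\mathcal{N}}
\newcommand{\El}{\mathcal{E}}
\newcommand{\done}{\hfill$\square$\medskip}

\begin{document}
\title{Shell Models on Recurrent Sequences: Equality of Scaling Exponents
and Exact Realization on a Regular Grid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Shell models on the Fibonacci, Padovan and related integer sequences have
been observed numerically to scale like their self-similar counterparts.
Here this is proved under random forcing, for structure functions of every
positive order. The proof rests on an inequality between the statistics of
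the two models that is uniform in the Reynolds number. It applies to runs of
any given duration below any given energy, with noise of arbitrarily small
amplitude acting on all shells. Additive noise with finite power input
suffices when the asymptotic spacing is a Pisot number, and multiplicative
noise covers all rounded geometric sequences and the Fibonacci log-lattice.
It is then shown that recurrent sequences of integer \emph{vectors} turn
shell models into exact reductions of the three dimensional Navier-Stokes
equations, decimated on the regular Fourier grid. A tetrahedral sequence
gives the GOY model and a sequence built from Padovan numbers gives the Sabra
model, with explicit triad weights that converge to a positive constant. All
the triads of both sets are determined. The two results together yield
decimated flows in a periodic box whose scaling exponents are exactly those
of the standard shell models.
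\end{abstract}
\maketitle

\section{Introduction}

Fully developed turbulence is intermittent: the moments of its small scale
fluctuations follow power laws whose exponents cannot be obtained by
dimensional analysis. Much of what is known about these exponents comes from
shell models \cite{biferale03}, in particular the GOY
\cite{gledzer,ohkitani} and Sabra \cite{sabra} models, which keep one complex
amplitude for each wave-number of a geometric progression. Even for these
models analytical results are scarce. Inviscid blowup was established only
recently \cite{kim}, and the recent calculation of anomalous exponents in
Ref.~\cite{mailybaev26} is perturbative and concerns a stochastic dyadic
model.

A geometric progression does not in general lie on the Fourier grid of a
periodic flow. With this in mind, Manfredini and G\"urcan \cite{MG} wrote the
GOY model on integer sequences such as those of Fibonacci and Padovan, in a
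form that conserves energy and helicity. In their simulations each sequence
gave the same spectrum and intermittency as the self-similar model with the
same asymptotic spacing, within the accuracy of the fits. Later work examined
how intermittency depends on the spacing \cite{MG2}, and introduced hybrid
lattices, in which a recurrence extends each Cartesian component of a regular
grid \cite{hybrid}.

Two questions remain. The first is whether the exponents are exactly equal.
This does not follow from the convergence of the coefficients, because the
dynamics is chaotic and high order moments are set by rare events. The second
is whether such a model really describes Fourier modes of a periodic flow. As
noted in Ref.~\cite{MG}, integer wave-number magnitudes do not by themselves
provide triads of integer wave-vectors.

The known exact derivations of shell models do not settle the second
question. Spiral chains \cite{spiral}, nested polyhedra \cite{polyhedra} and
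log-lattices \cite{loglattice} lead to equations of GOY or Sabra type, but
their wave-vectors are irrational, and the continuous representation of
Ref.~\cite{continuous} uses a nonlocal one dimensional equation. The closest
construction is that of Miller \cite{miller}, who restricts the Euler
equations to permutations of a sequence of integer vectors and obtains a
dyadic model by symmetry. His triads flatten at small scales, so that the
coupling grows like $3^{n/2}$ while the wave-number grows like $2^{n}$.

In this paper we answer the first question for randomly forced models
observed over a finite time, and the second without any need for randomness.
We show that the exponents of all positive orders coincide, without computing
them. We then construct sparse subsets of $\mathbb{Z}^{3}$ whose only triads
join three consecutive shells and do not flatten, so that the coupling is
proportional to the wave-number, as in the standard models. All the results
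are analytical.

Section~\ref{sec:model} introduces the forced model.
Section~\ref{sec:seq} measures how far each sequence is from self-similarity,
and Secs.~\ref{sec:comp} and \ref{sec:exp} convert this into the equality of
exponents, which Sec.~\ref{sec:other} extends to other models.
Section~\ref{sec:grid} contains the construction on the regular grid, and
Sec.~\ref{sec:conc} discusses what is left open.

\section{Randomly forced GOY model on a recurrent sequence}
\label{sec:model}

Consider $N$ complex shell variables obeying the It\^o equations
\begin{equation}
du_{n}=\left[\NL_{n}(u)-\nu k_{n}^{2}u_{n}+f_{n}\right]dt
+\sigma_{n}\,db_{n}\;,\label{eq:sde}
\end{equation}
where $f_{n}$ is a constant large scale force, and the real and imaginary
parts of the $b_{n}$ are independent standard Wiener processes. Variables
with indices outside $1,\dots,N$ vanish. The GOY nonlinearity is
\begin{align}
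\NL_{n}=i\big[ & w_{n}(k_{n+1}+k_{n+2})u_{n+1}^{*}u_{n+2}^{*}\nonumber\\
 & +w_{n-1}(k_{n-1}-k_{n+1})u_{n-1}^{*}u_{n+1}^{*}\nonumber\\
 & -w_{n-2}(k_{n-2}+k_{n-1})u_{n-2}^{*}u_{n-1}^{*}\big]\;,\label{eq:goy}
\end{align}
and its Sabra counterpart is
\begin{align}
\NL_{n}=i\big[ & w_{n}(k_{n+1}+k_{n+2})u_{n+1}^{*}u_{n+2}\nonumber\\
 & +w_{n-1}(k_{n-1}-k_{n+1})u_{n-1}^{*}u_{n+1}\nonumber\\
 & +w_{n-2}(k_{n-2}+k_{n-1})u_{n-2}u_{n-1}\big]\;.\label{eq:sabra}
\end{align}
Here $w_{n}$ is a real weight attached to the triad $(n,n+1,n+2)$. Each triad
conserves
\begin{equation}
E=\sum_{n}|u_{n}|^{2}\;,\quad H=\sum_{n}(-1)^{n}k_{n}|u_{n}|^{2}\;.
\label{eq:inv}
\end{equation}
The model of Ref.~\cite{MG} has $w_{n}=1$. The standard models have
$w_{n}=w$ and $k_{n}=Cg^{n}$, where $w$ and $C$ can be removed by rescaling
$u$, $\nu$ and the forcing.

We shall compare two models, and mark the second one with a prime. Their
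\emph{defect} at shell $n$ is
\begin{equation}
\delta_{n}=|k_{n}-k_{n}'|+\sum|c-c'|\;,\label{eq:defect}
\end{equation}
where $c$ and $c'$ run over the coefficients of corresponding quadratic
monomials in $\NL_{n}$ and $\NL_{n}'$, an absent monomial having coefficient
zero. Let $V_{n}$ consist of $n$ and of the indices that occur in these
monomials, and suppose that no index belongs to more than $L$ of the sets
$V_{n}$. For the models above $L=5$. The local energies
$\El_{n}=\sum_{j\in V_{n}}|u_{j}|^{2}$ then satisfy $\sum_{n}\El_{n}\le LE$.
Both models are driven by the same noise,
\begin{equation}
\sigma_{n}^{2}=a_{n}^{2}+\eta^{2}\El_{n}\;,\quad a_{n}>0\;,\quad
\sum_{n=1}^{\infty}a_{n}^{2}<\infty\;.\label{eq:noise}
\end{equation}

For $\eta=0$ this is additive white noise with finite power input. When
$a_{n}$ is a negative power of $k_{n}$, it is the subleading power law
forcing of Ref.~\cite{powerlaw}, where simulations indicate the same
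anomalous exponents as with large scale forcing. The term in $\eta$ acts at
the same rate $\eta^{2}$ on all shells, to be compared with a turnover rate
that grows like $k_{n}^{2/3}$ in Kolmogorov's phenomenology. These remarks
motivate Eq.~(\ref{eq:noise}) and are not used in the proofs.

\subsection{Defects of the recurrent sequences}\label{sec:seq}

Take $w_{n}=w_{n}'=1$, an integer sequence $k_{n}$, and its self-similar
counterpart $k_{n}'$. Then $\delta_{n}$ lies between $|k_{n}-k_{n}'|$ and
$7\max_{|j-n|\le2}|k_{j}-k_{j}'|$. Table~\ref{tab:seq} collects the estimates
derived below. They are not affected by dropping or changing finitely many
initial terms.

\subsubsection{Fibonacci, Narayana and Padovan families}

A solution of a linear recurrence with simple roots is a combination of
powers of these roots, and we take its leading term as $k_{n}'$. The
Fibonacci and Lucas sequences have the roots $\varphi$ and $-1/\varphi$,
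where $\varphi$ is the golden ratio, so that $\delta_{n}=O(k_{n}^{-1})$. The
same holds for their union, the compound of Ref.~\cite{MG}, whose counterpart
is the union of $\varphi^{j}/\sqrt{5}$ and $\varphi^{j}$ and satisfies
$k_{n+2}'=\varphi k_{n}'$.

The Narayana polynomial $x^{3}-x^{2}-1$ and the Padovan polynomial
$x^{3}-x-1$ have the real roots $g=\psi\approx1.466$ and
$g=\rho\approx1.325$. In both cases the other two roots are complex
conjugates and the product of all three is one. Their modulus is therefore
$g^{-1/2}$, and $\delta_{n}=O(k_{n}^{-1/2})$.

These spacings are Pisot numbers, that is, algebraic integers $g>1$ whose
other conjugates lie inside the unit circle. The defect decays exponentially
for every positive integer sequence generated by the minimal polynomial of
such a number. There is also a converse. Pisot's theorem \cite{salem} states
that if $\sum_{n}|k_{n}-Cg^{n}|^{2}<\infty$ with integer $k_{n}$, $C>0$ and
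$g>1$, then $g$ is a Pisot number. Applying the recurrence given by its
minimal polynomial to $k_{n}$ leaves an integer residual that tends to zero.
Hence the integer sequences with square summable defect relative to a
geometric progression are exactly those that eventually follow a Pisot
recurrence.

\subsubsection{Rounded sequences}

The defect of $k_{n}=\lfloor Cg^{n}\rceil$ is bounded for every $g>1$. So is
the defect of the sequence
$k_{n}=\lfloor(k_{n-1}^{2}+k_{n-2}^{2})^{1/2}\rceil$ that starts from $1,2$.
Indeed, this sequence is nondecreasing, and it grows exponentially because
$k_{n}\ge\sqrt{2}k_{n-2}-1/2$. The quantity
$Y_{n}=k_{n}^{2}+k_{n-1}^{2}/\varphi$ obeys
\[
Y_{n}=\varphi Y_{n-1}+r_{n}\;,\quad|r_{n}|\le k_{n}+1/4\;.
\]
Since $\sum|r_{n}|/Y_{n}<\infty$, the ratio $Y_{n}/\varphi^{n}$ has a
positive limit $c$. Then $r_{n}=O(\varphi^{n/2})$, and summing the tail gives
$Y_{n}=c\varphi^{n}+O(\varphi^{n/2})$. The contracting recursion
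$k_{n}^{2}=Y_{n}-k_{n-1}^{2}/\varphi$ now gives
$k_{n}^{2}=C^{2}\varphi^{n}+O(\varphi^{n/2})$, that is,
$k_{n}=C\varphi^{n/2}+O(1)$.

\begin{table}
\begin{tabular}{lccc}
\toprule
Sequence & $g$ & $\delta_{n}$ & Condition\\
\midrule
Fibonacci, Lucas & $\varphi$ & $O(k_{n}^{-1})$ & (i), (ii)\\
Narayana & $\psi$ & $O(k_{n}^{-1/2})$ & (i), (ii)\\
Padovan, Perrin & $\rho$ & $O(k_{n}^{-1/2})$ & (i), (ii)\\
Compound & $\sqrt{\varphi}$ (mean) & $O(k_{n}^{-1})$ & (i), (ii)\\
Root of Fibonacci & $\sqrt{\varphi}$ & $O(1)$ & (ii)\\
$\lfloor Cg^{n}\rceil$ & any & $O(1)$ & (ii)\\
\bottomrule
\end{tabular}
\caption{\label{tab:seq}Defects of the sequences of Ref.~\cite{MG}, and the
conditions of Theorem~\ref{th:comp} that can be met uniformly in $N$ by a
noise of the form (\ref{eq:noise}).}
\end{table}

\subsection{Comparison of recurrent and self-similar models}\label{sec:comp}

Fix a duration $T$ and an energy $M$. A \emph{run} is a trajectory up to the
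time $\tau$, defined as the smaller of $T$ and the first time at which
$E\ge M$. The coefficients of Eq.~(\ref{eq:sde}) are locally Lipschitz, so
the run exists and its law is unique. The two models share $N$, $\nu$,
$f_{n}$ and the initial distribution, which are otherwise arbitrary. We write
$\langle\cdot\rangle$ and $\langle\cdot\rangle'$ for their ensemble averages.

The ceiling $M$ can be placed so high that it is rarely reached. With
$|f|^{2}=\sum|f_{n}|^{2}$, It\^o's formula, the bound
$2|f|\sqrt{E}\le|f|^{2}T+E/T$ and Gronwall's lemma give
\begin{align}
M\,\mathrm{Prob}(\tau<T)\le{} & \Big[\langle E(0)\rangle+|f|^{2}T^{2}
+2T\sum_{n}a_{n}^{2}\Big]\nonumber\\
 & \times e^{1+2L\eta^{2}T}\;,\label{eq:stop}
\end{align}
whatever the values of $\nu$ and $N$.

We also fix a constant $\kappa$ and require
\begin{equation}
\nu^{2}\sum_{n\le N}(k_{n}+k_{n}')^{2}\le\kappa^{2}\;.\label{eq:res}
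\end{equation}
This allows $k_{N}$ to be any fixed multiple of $\nu^{-1}$, far beyond the
Kolmogorov wave-number, which is of order $\nu^{-3/4}$.

\begin{theorem}\label{th:comp}
Assume Eq.~(\ref{eq:res}) and one of the following conditions, with the
corresponding value of $\Gamma$:
\begin{align*}
\mathrm{(i)}\;\; & \delta_{n}\le Da_{n}\text{ for all }n, &
\Gamma & =D(LM+\kappa\sqrt{M})\;;\\
\mathrm{(ii)}\;\; & \delta_{n}\le D\eta\text{ for all }n, &
\Gamma & =D(\sqrt{LM}+\kappa)\;.
\end{align*}
Let $X$ be any measurable functional of the run with $0\le X\le1$. Then
either both of its averages vanish, or
\begin{equation}
\left|\sqrt{-\ln\langle X\rangle}-\sqrt{-\ln\langle X\rangle'}\right|
\le\Gamma\sqrt{T/2}\;.\label{eq:main}
\end{equation}
\end{theorem}

The bound does not involve $\nu$, $N$ or the scale probed by $X$. Its proof
combines Girsanov's theorem with H\"older's inequality, which is a known way
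of comparing rare events \cite{atar}. Girsanov's theorem has been used before
to compare stochastic fluid and shell models with linear systems
\cite{mattingly,barbato}. Here both systems are nonlinear, and the noise only
has to absorb their difference, in which the large factor $k_{n}$ of the
nonlinearity cancels.

\emph{Proof.} Let $\theta_{n}$ be the drift of the primed equation minus that
of the unprimed one, evaluated at the same $u$ and divided by $\sigma_{n}$.
Every monomial in $\NL_{n}$ or $\NL_{n}'$ has modulus at most $\El_{n}$, so
that
\[
|\theta_{n}|\le\frac{\delta_{n}}{\sigma_{n}}
\left[\El_{n}+\nu(k_{n}+k_{n}')|u_{n}|\right]\;.
\]
Under (i) the prefactor is at most $D$. Under (ii) we use
$\sigma_{n}\ge\eta\sqrt{\El_{n}}\ge\eta|u_{n}|$ to get
$|\theta_{n}|\le D[\sqrt{\El_{n}}+\nu(k_{n}+k_{n}')]$. In both cases the
triangle inequality, Eq.~(\ref{eq:res}) and $\sum\El_{n}\le LM$ give
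$\sum_{n}|\theta_{n}|^{2}\le\Gamma^{2}$ for $t<\tau$.

Along the unprimed run, define
\begin{gather*}
\Phi=\mathrm{Re}\sum_{n}\int_{0}^{\tau}\theta_{n}^{*}\,db_{n}\;,\quad
\Psi=\frac{1}{2}\sum_{n}\int_{0}^{\tau}|\theta_{n}|^{2}dt\;,
\end{gather*}
so that $\Psi\le K\equiv\Gamma^{2}T/2$. Since $\theta$ is bounded,
$\langle e^{r\Phi-r^{2}\Psi}\rangle=1$ for every real $r$. Girsanov's theorem
\cite{karatzas} states that, once the probability is reweighted by
$Z=e^{\Phi-\Psi}$, the processes
$b_{n}-\int_{0}^{\min(t,\tau)}\theta_{n}dt'$ are independent Wiener
processes. In terms of them $u$ solves the primed equation up to $\tau$.
Therefore $\langle X\rangle'=\langle ZX\rangle$, and since $Z>0$ the two
averages can only vanish together.

For $r>1$ we have
\[
\langle Z^{r}\rangle=\big\langle e^{r\Phi-r^{2}\Psi}e^{r(r-1)\Psi}\big\rangle
\le e^{r(r-1)K}\;.
\]
H\"older's inequality and $X^{r/(r-1)}\le X$ then give
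$\langle X\rangle'\le e^{(r-1)K}\langle X\rangle^{1-1/r}$. With
$x=-\ln\langle X\rangle$ and $x'=-\ln\langle X\rangle'$ this reads
\[
x'\ge(1-1/r)\,x-(r-1)K\;.
\]
We may assume $K>0$. If $x>K$, the choice $r=\sqrt{x/K}$ gives
$\sqrt{x'}\ge\sqrt{x}-\sqrt{K}$. If $x\le K$ this inequality is trivial.
Exchanging the two models completes the proof.\done

\subsection{Equality of the intermittency exponents}\label{sec:exp}

We average over the ensemble and over a window $T_{0}<t<T$, which allows any
transient to be discarded:
\[
S_{p}(n)=\left\langle \frac{1}{T-T_{0}}\int_{T_{0}}^{T}
|u_{n}|^{p}\,\mathbf{1}_{t<\tau}\,dt\right\rangle \;,\quad p>0\;.
\]
The exponent measured at shell $n$ is
\[
\xi_{n}(p)=-\frac{\ln[S_{p}(n)/M^{p/2}]}{n\ln g}\;.
\]
A scaling law $S_{p}(n)=k_{n}^{-\xi(p)+o(1)}$ is the statement that
$\xi_{n}(p)\to\xi(p)$. The quantity averaged in $S_{p}(n)/M^{p/2}$ lies in
$[0,1]$, so Theorem~\ref{th:comp} applies to it and gives the following.

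\begin{corollary}\label{cor:exp}
Under the assumptions of Theorem~\ref{th:comp}, for all $p>0$ and $n\le N$,
\begin{equation}
\left|\sqrt{\xi_{n}(p)}-\sqrt{\xi_{n}'(p)}\right|
\le\Gamma\sqrt{\frac{T}{2n\ln g}}\;,\label{eq:exp}
\end{equation}
unless both exponents are infinite. Let $n\to\infty$ at fixed $\Gamma$ and
$T$, with $N\ge n$ and $\nu$ varying in any way allowed by
Eq.~(\ref{eq:res}). Then $\xi_{n}(p)$ and $\xi_{n}'(p)$ have the same upper
and lower limits. In particular, if one model has a scaling exponent of order
$p$, so does the other, and $\xi(p)=\xi'(p)$.
\end{corollary}

This covers every sequence of Table~\ref{tab:seq}. For example, the
Fibonacci model and the golden ratio GOY model have the same exponents under
the additive forcing $a_{n}=a/k_{n}$, however small $a>0$ is. For the Padovan
model one takes $a_{n}=a/\sqrt{k_{n}}$. By Sec.~\ref{sec:seq}, the Pisot
recurrences are the only integer approximations of a geometric progression
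for which condition (i) is compatible with finite power input.

The case $p=2$ is the equality of the spectral slopes. The same proof applies
when $|u_{n}|^{p}$ is replaced by
$|\mathrm{Im}(u_{n-1}u_{n}u_{n+1})|^{p/3}$, which gives the moments of the
energy transfer used in Refs.~\cite{kadanoff,MG}. It also applies to the
fraction of time during which $g^{-nh_{2}}<|u_{n}|<g^{-nh_{1}}$, for any
$h_{1}<h_{2}$. The multifractal spectra therefore coincide too, whether or
not they are concave.

The noise, the duration and the ceiling need not be kept fixed. Under (ii),
$\Gamma^{2}T$ is of order $TM/\eta^{2}$. When shell $n$ is observed, we may
choose for instance $\eta^{2}=n^{-1/8}$, $T=n^{1/8}$ and $M=n^{1/2}$, with
$\sum a_{j}^{2}\to0$ and bounded mean initial energy. The right hand side of
Eq.~(\ref{eq:exp}) is then $O(n^{-1/8})$, and by Eq.~(\ref{eq:stop}) the
ceiling is reached with probability $O(n^{-1/4})$. The equality of exponents
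thus persists when the noise vanishes and the duration diverges slowly enough
with the Reynolds number.

\subsection{Helical models and log-lattices}\label{sec:other}

The proof of Theorem~\ref{th:comp} uses only $\delta_{n}$, $L$ and $\kappa$,
so that $n$ may label the variables of any network of triads. In the helical
models of Ref.~\cite{MG}, each coefficient is a fixed geometric factor times
a sum or difference of two wave-numbers. For any interaction class and any
fixed elongation, $L$ is finite and the defects are those of
Table~\ref{tab:seq}. Equation~(\ref{eq:main}) therefore holds for them.

It also holds for the Fibonacci version of the three dimensional log-lattice
\cite{loglattice} suggested in Ref.~\cite{MG}. Compare the wave-vectors with
components $\pm F_{j}$ and those with components $\pm\varphi^{j}/\sqrt{5}$,
for $j\ge3$, that is, $F_{j}\ge2$. In both sequences a term is a sum of two
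others only if they are its two predecessors, since it exceeds twice the
earlier of these. The two lattices thus have the same triads, at most $6^{3}$
per node, and the legs of each triad have comparable lengths. Corresponding
nodes differ by $O(1)$, so real orthonormal frames perpendicular to them can
be chosen to differ by $O(1/k)$. The coefficients have the form
$-i(\mathbf{k}\cdot\be_{\mathbf{p}})(\be_{\bq}\cdot\be_{\mathbf{k}})$, with
$\be$ a frame vector, and they differ by $O(1)$. Condition (ii) follows for
every $\eta>0$.

\section{Shell models on the regular grid}\label{sec:grid}

We now look for integer wave-vectors that realize Eqs.~(\ref{eq:goy}) and
(\ref{eq:sabra}). One pair $\pm\bq_{n}$ per shell is not enough. A relation
$\bq_{n+2}=\pm\bq_{n+1}\pm\bq_{n}$ keeps $|\bq_{n}\times\bq_{n+1}|$ constant,
so the triads flatten as they grow. We therefore let the recurrence rotate
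the vectors by symmetries of the grid. Symmetry reduction has been used in
this setting in Refs.~\cite{kida,miller}. We combine it with the helical
decomposition \cite{waleffe} and helical decimation \cite{BMT}, choosing the
alternating signs that are known to underlie the GOY model \cite{benzi}.

Let $G$ be a group of rotations of the cube and $\hat{G}=G\cup(-G)$. Let
$\bq_{n}\in\mathbb{Z}^{3}$ have nonzero components of distinct moduli, with
$k_{n}=|\bq_{n}|$ strictly increasing. Shell $n$ is the orbit
$\hat{G}\bq_{n}$, which has $2|G|$ points. We call the sequence a
\emph{chain} if, for some fixed $A,B\in\hat{G}$,
\begin{equation}
\bq_{n}+A\bq_{n+1}+B\bq_{n+2}=0\;,\label{eq:chain}
\end{equation}
and if any three vectors from the shells that sum to zero are the image of
one of the triads (\ref{eq:chain}) under an element of $\hat{G}$.

Put $h_{n}=(-1)^{n}k_{n}$. Let $\mathcal{P}$ be the orthogonal projection
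that keeps the Fourier modes of the shells $n\le N$ and, on shell $n$, only
their component with curl eigenvalue $h_{n}$. The decimated Navier-Stokes
equations in the $2\pi$-periodic box are
\begin{equation}
\partial_{t}\bU=\mathcal{P}\left[\bU\times(\nabla\times\bU)\right]
+\nu\nabla^{2}\bU+\mathbf{F}\;,\label{eq:ns}
\end{equation}
with $\bU$ and $\mathbf{F}$ in the range of $\mathcal{P}$. Rotations preserve
helicity, so these equations commute with $G$. If the force and the initial
field are $G$-invariant, that is, $\bU(R\mathbf{x})=R\bU(\mathbf{x})$ for all
$R\in G$, then so is the solution.

\begin{lemma}\label{lem:red}
On a chain, Eq.~(\ref{eq:ns}) for $G$-invariant fields is exactly the shell
model with the GOY nonlinearity (\ref{eq:goy}) if $\det B=1$, and with the
Sabra nonlinearity (\ref{eq:sabra}) if $\det B=-1$. The weights are
\begin{equation}
w_{n}=\frac{|\bq_{n}\times A\bq_{n+1}|\,(k_{n}-k_{n+1}+k_{n+2})}
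{\sqrt{8|G|}\;k_{n}k_{n+1}k_{n+2}}\;.\label{eq:w}
\end{equation}
The invariants (\ref{eq:inv}) are the box averages of $|\bU|^{2}/2$ and
$\bU\cdot(\nabla\times\bU)/2$.
\end{lemma}

\emph{Proof.} Replacing $\bq_{n}$ by $(-1)^{n}\bq_{n}$ changes $A$ into $-A$
and leaves $B$ and the shells unchanged, so we may assume $A\in G$. Choose
complex unit vectors with $i\bq_{n}\times\be_{n}=h_{n}\be_{n}$, and set
\[
\bW_{n}(\mathbf{x})=|G|^{-1/2}\sum_{R\in G}R\be_{n}\,
e^{iR\bq_{n}\cdot\mathbf{x}}\;.
\]
The fields $\bW_{n}^{+}=\bW_{n}$ and $\bW_{n}^{-}=\bW_{n}^{*}$ have curl
eigenvalue $h_{n}$. Their Fourier supports are disjoint, so they are
orthonormal. Every real $G$-invariant field in the range of $\mathcal{P}$ has
the form $\bU=\sum_{n}(u_{n}\bW_{n}+u_{n}^{*}\bW_{n}^{*})$, which gives the
statement about the invariants.

Let $[\cdot,\cdot,\cdot]$ be the box average of the triple product, which is
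totally antisymmetric, and write $u_{n}^{+}=u_{n}$, $u_{n}^{-}=u_{n}^{*}$.
Projecting Eq.~(\ref{eq:ns}) on $\bW_{n}$ gives the viscous term
$-\nu k_{n}^{2}u_{n}$ and
\begin{equation}
\NL_{n}=\sum(h_{l}-h_{j})\,[\bW_{n}^{*},\bW_{j}^{\alpha},\bW_{l}^{\gamma}]\,
u_{j}^{\alpha}u_{l}^{\gamma}\;,\label{eq:proj}
\end{equation}
where the sum is over unordered pairs $\{(j,\alpha),(l,\gamma)\}$. Put
$\beta=\det B$, so that $\beta B\in G$. By the definition of a chain, the
only triple products that can be nonzero are, up to ordering,
\[
Q_{n}=[\bW_{n},\bW_{n+1},\bW_{n+2}^{\beta}]
\]
and their conjugates. Exactly $|G|$ triads contribute to $Q_{n}$, and their
contributions are equal because rotations preserve determinants. Hence
$|Q_{n}|$ is $|G|^{-1/2}$ times the modulus of the determinant of the three
unit helical vectors of one triad.

This determinant is Waleffe's geometric factor \cite{waleffe}. Label the legs
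by $j=0,1,2$, with directions $\hat{\bq}_{j}$, lengths $k_{j}$ and helicity
signs $s_{j}$. Let $\hat{\mathbf{n}}$ be the unit normal of the triad and $S$
its area. Up to phases the helical vectors are
$(\hat{\mathbf{n}}+is_{j}\hat{\bq}_{j}\times\hat{\mathbf{n}})/\sqrt{2}$. Only
the terms with a single factor $\hat{\mathbf{n}}$ survive in the determinant,
whose modulus is thus
\begin{equation}
\frac{2S}{2^{3/2}}\left|\sum_{j<l}\frac{s_{j}s_{l}}{k_{j}k_{l}}\right|
=\frac{2S\,|s_{0}k_{0}+s_{1}k_{1}+s_{2}k_{2}|}{\sqrt{8}\,k_{0}k_{1}k_{2}}\;.
\label{eq:det}
\end{equation}
It follows that $|Q_{n}|=w_{n}$.

The phases of $\be_{3},\be_{4},\dots$ can be chosen one after the other so
that $Q_{n}^{*}=i(-1)^{n}w_{n}$. By Eq.~(\ref{eq:proj}), triad $n$ then
enters $\NL_{n}$ and $\NL_{n+1}$ with the coefficients
\begin{align*}
Q_{n}^{*}(h_{n+2}-h_{n+1}) & =iw_{n}(k_{n+1}+k_{n+2})\;,\\
Q_{n}^{*}(h_{n}-h_{n+2}) & =iw_{n}(k_{n}-k_{n+2})\;,
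\end{align*}
which multiply $u_{n+1}^{*}u_{n+2}^{-\beta}$ and $u_{n}^{*}u_{n+2}^{-\beta}$
respectively. Its contribution to $\NL_{n+2}$ is
\begin{align*}
Q_{n}^{*}(h_{n+1}-h_{n})u_{n}^{*}u_{n+1}^{*}\quad & \text{if }\beta=1\;,\\
Q_{n}(h_{n+1}-h_{n})u_{n}u_{n+1}\quad & \text{if }\beta=-1\;,
\end{align*}
with the coefficient $-i\beta w_{n}(k_{n}+k_{n+1})$. These are
Eqs.~(\ref{eq:goy}) and (\ref{eq:sabra}).\done

It remains to show that chains exist, which requires ruling out every
unwanted triad.

\subsection{GOY model on a tetrahedral sequence}

Let $\hat{G}$ consist of the cyclic permutations of the coordinates with
arbitrary changes of sign, so that $G$ is the group of the 12 rotations of a
tetrahedron. Define $\bq_{n}=(x_{n},y_{n},z_{n})$ by
\begin{equation}
\begin{aligned}x_{n+2} & =y_{n+1}+x_{n}\;,\\
y_{n+2} & =z_{n+1}+y_{n}\;,\\
z_{n+2} & =x_{n+1}-z_{n}\;.
\end{aligned}
\label{eq:tetra}
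\end{equation}
This is Eq.~(\ref{eq:chain}) with $A(x,y,z)=(y,z,-x)$ and
$B(x,y,z)=(-x,-y,z)$, for which $\det B=1$.

\begin{theorem}\label{th:goy}
Every nonzero integer solution of Eq.~(\ref{eq:tetra}) becomes a chain when
finitely many initial terms are dropped. With 24 wave-vectors per shell,
Eq.~(\ref{eq:ns}) then reduces exactly to the GOY model (\ref{eq:goy}), with
\begin{equation}
k_{n}=Cg^{n}+O(1)\;,\quad w_{n}=w+O(k_{n}^{-1})\;,\label{eq:asym}
\end{equation}
where $C,w>0$ and $g\approx1.4013$ is the largest real root of
$\lambda^{6}-\lambda^{4}-\lambda^{3}-\lambda^{2}+1$.
\end{theorem}

\emph{Proof.} We first find the growth of $\bq_{n}$. The recurrence has the
solutions $\lambda^{n}(1,y,z)$, where
\[
y=\lambda-1/\lambda\;,\quad z=y^{2}=1/m\;,\quad m=\lambda+1/\lambda\;.
\]
The condition $y^{2}=1/m$ reads $m^{3}-4m-1=0$, which is the stated equation
for $\lambda$. This cubic has no rational root, and it has one root in each
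of the intervals $(-2,-1)$, $(-1/3,0)$ and $(2,3)$. The six values of
$\lambda$ are therefore $g$, $1/g$ and four distinct points of the unit
circle. All the conjugates of $m$ are real and $m^{2}-4$ has a negative
conjugate, so it is not a square in $\mathbb{Q}(m)$. Hence $g$ has degree six
and the sextic is irreducible. The recurrence thus has no nontrivial rational
invariant subspace, and a nonzero integer solution must contain the growing
mode:
\[
\bq_{n}=cg^{n}\bv+O(1)\;,\quad c\ne0\;.
\]
Here $\bv=(1,y,z)$ is evaluated at $\lambda=g$, and $1>y>z>0$. For large $n$
the components of $\bq_{n}$ are nonzero with distinct moduli, and $k_{n}$
increases. Equation~(\ref{eq:asym}) follows from Eq.~(\ref{eq:w}), with $w>0$
because $\bv$ and $A\bv=(y,z,-1)$ are not parallel.

Next we find all the triads of the limiting vectors,
\begin{equation}
\sum_{j=1}^{3}g^{n_{j}}R_{j}\bv=0\;,\quad R_{j}\in\hat{G}\;.\label{eq:lim}
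\end{equation}
Each coordinate of this equation has three terms, each of them a signed power
of $g$ times one of the symbols $1,y,z$. If the three cyclic permutations are
different, the symbols are $(1,y,z)$. Otherwise two of the permutations
agree, and some coordinate has the symbols $(1,1,z)$, $(1,1,1)$ or $(1,1,y)$.

Any such relation remains true when $g$ is replaced by a conjugate. For a
conjugate with $-1/3<m<0$ we have $|\lambda|=1$, $|y|\le2$ and $|z|>3$. The
triangle inequality then excludes $(1,y,z)$ and $(1,1,z)$. In the other two
cases, dividing by the signed power of $g$ in the third term gives
\[
\epsilon_{1}g^{a}+\epsilon_{2}g^{b}=1\;\text{ or }\;y\;,\quad
\epsilon_{1},\epsilon_{2}=\pm1\;.
\]
The conjugation $g\to1/g$ multiplies the left hand side by
$\epsilon_{1}\epsilon_{2}g^{-a-b}$, fixes $1$ and reverses the sign of $y$.
Hence $b=-a$. In the first case $\epsilon_{1}=\epsilon_{2}$ and
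$g^{a}+g^{-a}=1$, which is impossible. In the second case
$\epsilon_{1}=-\epsilon_{2}$ and $|g^{a}-g^{-a}|=g-1/g$, so that $a=\pm1$.
The shells are then consecutive, and the relative permutations are those of
Eq.~(\ref{eq:tetra}). When three nonzero numbers sum to zero, their moduli
fix their signs up to a common one. Thus, after ordering,
$(R_{1},R_{2},R_{3})=(R,RA,RB)$ for some $R\in\hat{G}$.

Finally, suppose that there are unwanted triads
$\sum_{j}R_{j}\bq_{n_{j}}=0$, with $n_{1}\le n_{2}\le n_{3}$ and $n_{1}$
arbitrarily large. Since $k_{n_{3}}\le2k_{n_{2}}$, the difference
$n_{3}-n_{2}$ is bounded. Along a subsequence the $R_{j}$ and $n_{3}-n_{2}$
are constant, and $n_{3}-n_{1}$ is either constant or tends to infinity.
Divide by $cg^{n_{3}}$ and take the limit. In the first case we obtain
Eq.~(\ref{eq:lim}), so the triads were images of Eq.~(\ref{eq:chain}) after
all. In the second case we obtain $g^{n_{2}-n_{3}}R_{2}\bv=-R_{3}\bv$. This
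forces $n_{2}=n_{3}$ and $R_{2}=-R_{3}$, and hence $\bq_{n_{1}}=0$. Both
cases are contradictory.\done

\subsection{Sabra model on the Padovan sequence}

The second construction is explicit from the first shell on. Let $\hat{G}$
consist of all 48 signed permutations. Let $P_{n}=3,4,5,7,9,12,\dots$ for
$n\ge1$ be the Padovan numbers, with $P_{n+3}=P_{n+1}+P_{n}$. For
$\varepsilon=0$ or $1$, set
\begin{equation}
\bq_{n}=4(P_{n},P_{n+1},P_{n+3})+\varepsilon(-1)^{n}(1,0,-1)\;.
\label{eq:pad}
\end{equation}
Each of the two terms satisfies Eq.~(\ref{eq:chain}) with
$A(x,y,z)=(x,-z,y)$ and $B(x,y,z)=(-y,x,-z)$, for which $\det B=-1$. For
$\varepsilon=1$ the first triad is
\[
(11,16,29)+(17,-35,20)+(-28,19,-49)=0\;.
\]

\begin{theorem}\label{th:sabra}
For $\varepsilon=1$ the sequence (\ref{eq:pad}) is a chain. With 48
wave-vectors per shell, Eq.~(\ref{eq:ns}) reduces exactly to the Sabra model
(\ref{eq:sabra}), and Eq.~(\ref{eq:asym}) holds with $g=\rho$. For
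$\varepsilon=0$ it reduces to a model with interactions of range five, whose
defect relative to the standard Sabra model of spacing $\rho$ is
$O(k_{n}^{-1/2})$.
\end{theorem}

\emph{Proof.} The components of $\bq_{n}$ are positive and distinct, and they
increase with $n$. We begin with the solutions of $P_{a}+P_{b}=P_{c}$ with
$a\le b<c$. There are none with $b\le c-3$, because $2P_{c-3}<P_{c}$. The
identities $P_{c}-P_{c-2}=P_{c-3}$ and $P_{c}-P_{c-1}=P_{c-5}$ deal with the
other cases; when the index on the right is below one, the difference is less
than $P_{1}$. The indices of a solution therefore form one of the sets
\[
I_{j}=\{j,j+1,j+3\}\;,\quad J_{j}=\{j,j+4,j+5\}\;.
\]

For $\varepsilon=0$, a triad between the shells $a,b,c$ is thus a $3\times3$
array of indices. Its rows, one for each leg, are orderings of
$I_{a},I_{b},I_{c}$. Its columns, one for each coordinate, are of type $I$ or
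$J$. The array fixes the signs up to an element of $\hat{G}$. Summing $X^{j}$
over its entries by rows and by columns gives
\[
(X^{a}+X^{b}+X^{c})\,I(X)=\alpha(X)I(X)+\gamma(X)J(X)\;,
\]
where $I=1+X+X^{3}$, $J=1+X^{4}+X^{5}$, and the polynomials $\alpha$ and
$\gamma$ record the columns of each type. The polynomial $I$ is irreducible,
and it does not divide $J$, the remainder being $2-2X^{2}$. Hence it divides
$\gamma$ in $\mathbb{Z}[X]$, and $I(1)=3$ divides the number $\gamma(1)$ of
columns of type $J$. All three columns are therefore of the same type.

Suppose that they are of type $J$, and let $n$ be the lowest shell. The
entries $n$, $n+1$ and $n+3$ must each be the smallest in their column, so
the columns are $J_{n},J_{n+1},J_{n+3}$. The six remaining entries split in
only one way, into the rows $I_{n+4}$ and $I_{n+5}$. The triad is
$\bq_{n}+\bq_{n+4}=\bq_{n+5}$.

Suppose that they are of type $I$. Then $\alpha=X^{a}+X^{b}+X^{c}$, so the
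columns are again $I_{a},I_{b},I_{c}$. Two distinct sets $I_{j}$ and $I_{l}$
share one element if $|j-l|\le3$, and none otherwise. If exactly two of
$a,b,c$ were equal, the remaining row would contain the same index twice. If
all three are equal, the triad lies within one shell and each coordinate
reads $x_{n}+y_{n}=z_{n}$. If they are distinct, the intersections determine
the array, and there are three possibilities. The shells $(n,n+2,n+3)$ are
excluded, since $n+3$ would appear twice in the first row. The shells
$(n,n+1,n+3)$ give $\bq_{n}+\bq_{n+1}=\bq_{n+3}$. The shells $(n,n+1,n+2)$
give Eq.~(\ref{eq:chain}).

Now take $\varepsilon=1$. Each coordinate of a sum of three vectors is a
multiple of four plus a term of modulus at most three, which comes from the
alternating part of Eq.~(\ref{eq:pad}). In a triad the two must vanish
separately, so the triad belongs to the list just obtained. The three
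unwanted families are removed, because
\begin{align*}
x_{n}+x_{n+4}-x_{n+5} & =3(-1)^{n}\;,\\
x_{n}+y_{n}-z_{n} & =2(-1)^{n}\;,\\
x_{n}+x_{n+1}-x_{n+3} & =(-1)^{n}\;.
\end{align*}
The sequence is therefore a chain. Moreover $\bq_{n}=c\rho^{n}\bv+O(1)$, where
$\bv=(1,\rho,\rho^{3})$ is not parallel to $A\bv$. This gives
Eq.~(\ref{eq:asym}).

For $\varepsilon=0$ the error in $\bq_{n}$ is $O(k_{n}^{-1/2})$, and so is
the defect due to $k_{n}$ and to the triads (\ref{eq:chain}).
Equation~(\ref{eq:proj}) remains valid in the presence of the other triads.
Those within one shell drop out of it, since $h_{l}=h_{j}$. The two remaining
families have legs parallel to $\bv$ up to $O(k_{n}^{-1/2})$, and hence areas
$O(k_{n}^{1/2})$. By Eqs.~(\ref{eq:proj}) and (\ref{eq:det}) their
coefficients are $O(k_{n}^{-1/2})$.\done

The limiting triad has sides in the ratio $1:\rho:\rho^{2}$. It is the
Padovan triangle of Ref.~\cite{MG}, now approached by triads whose legs are
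all grid vectors.

\subsection{Scaling exponents of the decimated flows}

The forcing of Eq.~(\ref{eq:sde}) corresponds in Eq.~(\ref{eq:ns}) to the
$G$-invariant force
$\mathbf{F}\,dt=\sum_{n}(f_{n}dt+\sigma_{n}db_{n})\bW_{n}+\text{c.c.}$ By
Eq.~(\ref{eq:asym}), both chains have a bounded defect relative to the
standard model with $k_{n}'=Cg^{n}$ and $w_{n}'=w$, so that condition (ii)
holds for every $\eta>0$. The Padovan set with $\varepsilon=0$ satisfies
condition (i) with $a_{n}=a/\sqrt{k_{n}}$. Corollary~\ref{cor:exp} then gives
our last result.

\begin{corollary}
In the sense of Corollary~\ref{cor:exp}, the symmetric solutions of the
decimated Navier-Stokes equations have the same exponents $\xi(p)$, for all
$p>0$, as the following standard models under the same forcing: the GOY model
of spacing $g\approx1.4013$ for the tetrahedral set, and the Sabra model of
spacing $\rho$ for either Padovan set. This holds for every $\eta>0$. For the
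Padovan set with $\varepsilon=0$ it also holds with the purely additive noise
$a_{n}=a/\sqrt{k_{n}}$, for every $a>0$.
\end{corollary}

\section{Conclusion}\label{sec:conc}

Under the random forcing (\ref{eq:noise}), the agreement between recurrent
and self-similar shell models found numerically in Ref.~\cite{MG} is an exact
equality of exponents, at every positive order and for every sequence
considered there. The property responsible for it is that the coefficients of
the two models differ by a bounded amount, although they grow like the
wave-number. Pisot recurrences are distinguished among integer sequences by
making this difference square summable, so that additive noise of finite
power can absorb it.

Applying the recurrence to vectors completes the connection to the regular
grid. The GOY and Sabra models, with explicit convergent weights, describe
invariant subspaces of decimated Navier-Stokes equations in a periodic box.
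Their phase conventions are selected by the sign of a determinant, and their
alternating invariant is the actual helicity of the flow.

These results have definite limits. The equality of exponents requires noise
on every shell and durations that are finite or grow slowly with the Reynolds
number. We have not proved it for strictly deterministic forcing, or when the
infinite time limit is taken first. The constant $\Gamma$ is large for weak
noise, so Eq.~(\ref{eq:exp}) should be read as an asymptotic statement. It
does not give the values of the exponents, or decide whether the compound
shares them with the uniform spacing $\sqrt{\varphi}$, as Ref.~\cite{MG}
suggests. On the grid, the stability of the symmetric subspaces is not known.
Breaking the symmetry while keeping the modes fixed would offer a direct test
of why intermittency is present in shell models but appears to be absent in
nested polyhedra \cite{polyhedra,MG2}.

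\end{document}
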